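\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\zero{\mathbf{0}}
\def\sep{\operatorname{sep}}
\def\len{\operatorname{len}}
\def\per{\operatorname{per}}
\def\lcm{\operatorname{lcm}}

\begin{document}

\title[Identities and separation of words in max algebra]
{Semigroup identities and separation of words in max algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the semigroup identities satisfied by the $n\times n$
matrices of max algebra. We show that any two distinct words of
length at most $L$ take different values under some substitution of
matrices of size $\exp(O(\sqrt{\log L\log\log L}))$. Thus max-plus
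automata separate words with $L^{o(1)}$ states, and every nontrivial
identity in dimension $n$ has length at least
$n^{c\log n/\log\log n}$. In particular, there are no identities of
polynomial length. Using $CSR$ expansions, we also show that for
every $n$ some identity holds in dimension $n$ and fails in
dimension $n+1$. We illustrate the constructions by examples.
\end{abstract}

\maketitle

\section{Introduction}

{\em Max algebra} is linear algebra over the semiring
$\T=\R\cup\{-\infty\}$ with the operations $a\oplus b:=\max(a,b)$
and $a\otimes b:=a+b$. Matrices are multiplied by the rule
$(A\otimes B)_{ij}=\max_k(a_{ik}+b_{kj})$, and we usually write $AB$
for this product. The $n\times n$ matrices form a monoid, denoted by
$M_n$. Exponentiation turns $\T$ into the max-times semiring, so all
results below hold in that setting as well.

Let $u$ and $v$ be words over a finite alphabet. We say that $u=v$
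is an {\em identity} of $M_n$ if the two words give the same product
whenever matrices from $M_n$ are substituted for the letters. The
identity is {\em nontrivial} if the words are distinct. Scalar
matrices show that the two sides have the same number of letters,
which is called the {\em length} of the identity.

Long products of a single matrix are well understood. The Cyclicity
Theorem \cite{BCOQ,But} describes their ultimate behavior in the
irreducible case. Building on work of Nachtigall \cite{Nacht},
Sergeev and Schneider \cite{SS} proved that for any $A\in M_n$ and
$t\geq 3n^2$, the power $A^t$ is a max-algebraic sum of periodic
terms $CS^tR$, each with its own growth rate. So after a polynomial
number of steps, the powers of a matrix have a rigid form.

For products of several matrices this form is lost in general, as
shown by Kennedy-Cochran-Patrick and Sergeev \cite{KS}. Some
rigidity survives in the shape of identities. They were found for
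$M_2$ by Izhakian and Margolis \cite{IMar}, for triangular matrices
by Izhakian \cite{Izh1}, and for $M_3$ by Shitov \cite{Shi}. Izhakian
and Merlet \cite{IMer} then used the weak $CSR$ expansions of
\cite{MNS} to construct a nontrivial identity of every $M_n$, of
length $\exp(O(n^2))$. Their theorem leads to two basic questions.

The first is how long an identity must be, and whether a polynomial
number of factors is again enough. Daviaud and Johnson \cite{DJ}
found the shortest identities of $M_2$, viewing the question as a
max-plus version of the {\em separating words problem} of
Goral\v{c}\'{\i}k and Koubek \cite{GK}. That problem asks for the
least number of states of a deterministic automaton which tells two
given words of length $L$ apart. Robson \cite{Rob} obtained the bound
$L^{2/5+o(1)}$, and Chase \cite{Cha} improved it to $L^{1/3+o(1)}$.
A deterministic automaton is a family of Boolean matrices, so
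nontrivial identities of $M_n$ have length at least $n^{3-o(1)}$. As
far as we know, no better lower bound has been available.

The second question is whether the identities determine the
dimension. Aird \cite{Aird} proved this for triangular matrices. He
also separated $M_n$ from $M_{n+1}$ when $n+1$ is prime, and left the
general case open. Jiao and Yue \cite{JY} separate consecutive
dimensions by semiring identities, which use $\oplus$ as well as the
product.

This paper addresses both questions. Our main result is that any two
distinct words of length at most $L$ are separated by max-plus
matrices of size
\begin{equation*}
\exp\bigl(O(\sqrt{\log L\log\log L})\bigr).
\end{equation*}
Hence the nontrivial identities of $M_n$ have length at least
$n^{c\log n/\log\log n}$, which exceeds every polynomial in $n$. Our
second result is that $M_n$ and $M_{n+1}$ have different identities
for every $n$.

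Section~\ref{s:prel} contains the preliminaries. In
Section~\ref{s:markers} we introduce {\em markers}, which are small
automata attaining their maximum on a sparse set of factors of the
two words. In Section~\ref{s:sep} we show that the length of these
factors can be doubled without making a second copy of the marker.
This gives the separation bound, see Theorem~\ref{t:sep} and
Corollary~\ref{c:length}. In Section~\ref{s:ident} we use the $CSR$
expansion to put the construction of \cite{IMer,Shi} in a flexible
form. In Section~\ref{s:hier} we apply it to determine which
nonabelian finite simple groups satisfy the identities of $M_n$, and
to separate consecutive dimensions, see Theorems~\ref{t:simple}
and~\ref{t:hier}. Section~\ref{s:ex} is devoted to examples.

\section{Preliminaries}
\label{s:prel}

In this section we fix the language of series and intervals, and we
recall the Nachtigall expansion.

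Let $\Sigma$ be a finite alphabet. A {\em series} is a function
$f\colon\Sigma^*\to\T$ of the form
\begin{equation*}
f(w)=\alpha\otimes\varphi(w)\otimes\beta,
\end{equation*}
where $\varphi\colon\Sigma^*\to M_n$ is a morphism, $\alpha$ is a row
and $\beta$ is a column. The least possible $n$ is the {\em size} of
$f$, denoted by $\|f\|$. Equivalently, $f(w)$ is the greatest weight
of a path labeled by $w$ in an automaton with $n$ states, initial
weights $\alpha$ and final weights $\beta$.

A series $f$ {\em separates} $u$ and $v$ if $f(u)\neq f(v)$. For
$u\neq v$ we denote by $\sep(u,v)$ the least size of such a series.
Thus $u=v$ is an identity of $M_n$ if and only if $n<\sep(u,v)$.
Words of different lengths have $\sep(u,v)=1$. For real $L\geq1$ let
$s(L)$ be the maximum of $\sep(u,v)$ over all alphabets and all
distinct words of length at most $L$, and put $s(L):=1$ for $L<1$.
The function $s$ is nondecreasing, and $s(L)\leq L+1$ for $L\geq 0$.

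We write $\len(w)=|w|$ for the length of $w$. The constant series
$\zero$ has size $1$. So has the series $\delta$, which equals $0$ on
the empty word and $-\infty$ elsewhere. The series $\chi_{p,r}$,
which equals $0$ if $|w|\equiv r\pmod p$ and $-\infty$ otherwise, has
size at most $p$. Expressions such as $\kappa f+\theta\len+c$ are
understood pointwise, in ordinary arithmetic. We also define
\begin{equation*}
(f\otimes g)(w):=\max_{w=xy}\bigl(f(x)+g(y)\bigr),\qquad
\langle f,g\rangle:=\bigoplus_{k\geq0}f\otimes(g\otimes f)^{\otimes k}.
\end{equation*}

\begin{lemma}
\label{l:closure}
Let $f$ and $g$ be series.
\begin{itemize}
\item[1.] If $\kappa>0$ and $\theta,c\in\R$, then
$\|\kappa f+\theta\len+c\|\leq\|f\|$.
\item[2.] $\|f\otimes g\|\leq\|f\|+\|g\|$.
\item[3.] If $f$ or $g$ equals $-\infty$ on the empty word, then
$\|\langle f,g\rangle\|\leq\|f\|+\|g\|$.
\item[4.] Any distinct $u$ and $v$ are separated by a real-valued
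series of size $\sep(u,v)$.
\end{itemize}
\end{lemma}
\begin{proof}
1.: Multiply all weights by $\kappa$. Then add $\theta$ to the
weights of the edges and $c$ to the initial weights.

2. and 3.: Take disjoint automata for $f$ and $g$. Join each state
$i$ of the first to each state $j$ of the second by an unlabeled edge
of weight $\beta^f_i+\alpha^g_j$. For 3., add the analogous edges in
the opposite direction. Keep the initial weights of $f$, and the
final weights of $g$ in 2. or of $f$ in 3. A cycle of unlabeled edges
of finite weight would make both $f$ and $g$ finite on the empty
word. Hence the matrix $N$ of these edges is nilpotent. We eliminate
them by multiplying each letter matrix and the final column on the
left by the Kleene star $N^*=\bigoplus_{k\geq0}N^k$.

4.: In an automaton for a separating series, replace every $-\infty$
by $-\Lambda$. As $\Lambda\to\infty$, the values on $u$ and $v$ tend
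to the original ones.
\end{proof}

Let $w=w_1\ldots w_\ell$. For integers $0\leq a\leq b\leq\ell$, the
{\em interval} $I=[a,b]$ has length $|I|=b-a$ and carries the factor
$w[I]=w_{a+1}\ldots w_b$. Two intervals are {\em disjoint} if they
share no letter position, so disjoint intervals may touch. A
{\em system} is a set of pairwise disjoint nonempty intervals. A
system with $k$ members has $k+1$ {\em gaps}, possibly empty: one
before the first member, one after the last, and the {\em inner} gaps
between consecutive members. The only gap of the empty system is
$[0,\ell]$.

As in \cite{GK,Rob}, we shall tell positions apart by a small
modulus.

\begin{lemma}
\label{l:modulus}
For any set of at most $k$ integers in $[1,L]$, some positive integer
$p\leq k\log_2L+2$ divides none of them.
\end{lemma}
\begin{proof}
If each $p\leq P$ divides one of them, then $\lcm(1,\ldots,P)$
divides their product. As $\lcm(1,\ldots,P)\geq2^{P-1}$, see
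\cite{Nair}, this forces $P\leq k\log_2L+1$.
\end{proof}

The digraph of $A\in M_n$ has an edge $(i,j)$ of weight $a_{ij}$
whenever $a_{ij}\neq-\infty$. A cycle of greatest mean weight is
{\em critical}, and so are its edges. Every cycle made of critical
edges is critical \cite{BCOQ,But}. Choose a simple critical cycle
$Z_1$, of mean $\lambda_1$, and delete its nodes. Repeat this in the
remaining digraph as long as it has a cycle. We obtain disjoint
cycles $Z_1,\ldots,Z_m$ with means
$\lambda_1\geq\ldots\geq\lambda_m$. A path is {\em $\mu$-heavy} if it
visits $Z_\mu$ and avoids $Z_1,\ldots,Z_{\mu-1}$. The following is
the case of single cycles in \cite[Proposition 3.2, Theorems 4.1 and
4.2]{SS}.

\begin{theorem}[Nachtigall expansion \cite{SS}]
\label{t:nacht}
There are matrices $C_\mu,S_\mu,R_\mu$ such that for all $t\geq3n^2$
\begin{equation}
\label{e:nacht}
A^t=\bigoplus_{\mu=1}^m(t\lambda_\mu)\otimes C_\mu S_\mu^tR_\mu .
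\end{equation}
The finite entries of $C_\mu$ lie in the columns indexed by the nodes
of $Z_\mu$, and $C_\mu S_\mu^tR_\mu$ has period $|Z_\mu|$ in $t$. The
$(i,j)$ entry of the $\mu$th term of \eqref{e:nacht} is the greatest
weight of a $\mu$-heavy path of length $t$ from $i$ to $j$.
\end{theorem}

\section{Markers}
\label{s:markers}

In this section we describe two things that a small automaton can do.
It can reduce the separation of two words to the separation of their
factors, and it can build long marks out of short ones.

We fix a real number $L\geq2$ and an integer $K\geq16$. Throughout,
$u$ and $v$ are words of the same length $\ell\leq L$, and $w$ stands
for either of them.

An interval $I$ is {\em selected at cost $k$} if there are series
$f_1,f_2$ with $\|f_1\|+\|f_2\|\leq k$ such that, for both words, the
function
\begin{equation*}
[a,b]\mapsto f_1(w[0,a])+f_2(w[b,\ell])
\end{equation*}
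has a finite maximum which is attained only at $I$.

\begin{proposition}[Selection]
\label{p:select}
If $I$ is selected at cost $k$ and $u[I]\neq v[I]$, then
\begin{equation*}
\sep(u,v)\leq k+\sep(u[I],v[I]).
\end{equation*}
\end{proposition}
\begin{proof}
Let $h$ be a real-valued series of size $\sep(u[I],v[I])$ that
separates these factors, and let $m_w$ be the maximum above. For all
small $\varepsilon>0$, the series
$f_1\otimes(\varepsilon h)\otimes f_2$ takes the value
$m_w+\varepsilon h(w[I])$ on $w$. The values on $u$ and $v$ are equal
for at most one such $\varepsilon$.
\end{proof}

A {\em marker of width $\omega\geq1$} for $u$ and $v$ is a series $f$
with the following properties:
\begin{itemize}
\item[1.] $f$ equals $-\infty$ on the empty word, and $f\leq0$ on all
factors of $u$ and $v$;
\item[2.] for each of the two words, the intervals $I$ with
$f(w[I])=0$ are pairwise disjoint and have length $\omega$.
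\end{itemize}
These intervals are the {\em marks} of $w$. For a large constant
$\Lambda$, the series $\Lambda f$ vanishes on the marks and is as
negative as we wish on all other factors. Note that $f$ is also a
marker for $u[I]$ and $v[I]$, for any interval $I$.

Suppose that a system of intervals is given for each of the two
words. A {\em witness} for this pair of systems is an interval $J$
such that
\begin{itemize}
\item[(a)] $J$ belongs to exactly one of the systems, or
\item[(b)] $J$ is a gap of both systems, $|J|\leq3L/4$ and
$u[J]\neq v[J]$.
\end{itemize}
A witness of a marker is a witness for its systems of marks. In both
cases it satisfies $u[J]\neq v[J]$. Such a witness $[a,b]$ is
{\em near an end} if each word has at most $K$ marks beginning before
$a$, or each word has at most $K$ marks ending after $b$.

The next lemma reaches a witness near an end by counting letters.
Counting marks instead would take $K$ copies of the marker.

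\begin{lemma}
\label{l:end}
If a marker $f$ has a witness near an end, then
\begin{equation*}
\sep(u,v)\leq2\|f\|+2K\log_2L+3+s(3L/4).
\end{equation*}
\end{lemma}
\begin{proof}
Reversing the words and transposing the matrices if necessary, we
assume that each word has at most $K$ marks beginning before the
witness $J=[a,b]$.

(a): Let $J$ be a mark of $u$ only. By Lemma~\ref{l:modulus} there is
$p\leq K\log_2L+2$ such that no mark of $v$ begins at a point
$a'\leq a$ with $a'\equiv a\pmod p$. For large $\Lambda$, the series
\begin{equation*}
(\chi_{p,a}-\len)\otimes(\Lambda f)\otimes\zero
\end{equation*}
is at least $-a$ on $u$ and less than $-a$ on $v$.

(b): If $a=0$, put $f_1:=\delta$. Otherwise $[a-\omega,a]$ is a mark
of both words. Choose $p\leq2K\log_2L+2$ so that no earlier mark of
either word begins at a point congruent to $a-\omega$, and put
$f_1:=(\chi_{p,a-\omega}\otimes(\Lambda f))-\len$. If $b=\ell$, put
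$f_2:=\delta$, and otherwise put
$f_2:=((\Lambda f)\otimes\zero)+\len$.

Let $\Lambda$ be large, and let $[a',b']$ be a maximizing interval
for one of the words. Then $a'\geq a$, by the choice of $f_1$. If
$b<\ell$, then $b'\geq a$ is the beginning of a mark. So $b'\geq b$
in either case. The value at $[a',b']$ is $\ell-a'-b'$, and the value
at $J$ is $\ell-a-b$. Hence $J$ is selected, at cost $2\|f\|+p+1$,
and Proposition~\ref{p:select} applies.
\end{proof}

Now let $f$ be a marker of width $\omega$, and let $h$ be a
real-valued series with $|h|<1/2$ on all factors of $u$ and $v$. Put
\begin{equation*}
g:=h-\len .
\end{equation*}
Of two factors with different lengths, the shorter has the greater
value of $g$.

An inner gap $G$ of the system of marks of $w$ will be called a
{\em joint}, and $g(w[G])$ is its {\em value}. Joints of equal value
have equal length. For $e\in\R$, an {\em $e$-run} of $w$ is a maximal
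interval which extends from the beginning of a mark to the end of a
later mark, and in which all joints have value at least $e$. The
$e$-runs of $w$ form a system.

\begin{proposition}[Runs]
\label{p:runs}
Let $k:=2(\|f\|+\|h\|+1)$, and let $I$ be an interval with
$|I|>\ell/2$.
\begin{itemize}
\item[1.] If $I$ is a gap of the system of $e$-runs in both words,
then it is selected at cost $k$.
\end{itemize}
Suppose further that no joint of $u$ or $v$ has value greater than
$e$, and let $r\geq1$.
\begin{itemize}
\item[2.] If $I$ is a gap of the system of $e$-runs with more than
$r$ joints in both words, then it is selected at cost $k$.
\item[3.] If no $e$-run has more than $r$ joints, then the $e$-runs
with exactly $r$ joints are the marks of a marker of size at most
$\|f\|+\|h\|$ and width at least $2\omega$.
\end{itemize}
\end{proposition}
\begin{proof}
For parameters $e'\in\R$ and $c>0$ to be chosen, consider
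\begin{equation}
\label{e:loop}
F:=\langle\Lambda f,\,g-e'\rangle-c,\qquad
\Pi:=\langle\zero,F\rangle .
\end{equation}
By Lemma~\ref{l:closure}, $\|F\|\leq\|f\|+\|h\|$ and
$\|\Pi\|\leq k/2$. Given $e'$ and $c$, we take $\Lambda$ so large
that on the factors of $u$ and $v$, every term of $F$ which applies
$f$ to anything but a mark is negative.

The remaining terms of $F$ correspond to increasing sequences of
marks. The factor $x$ between two successive marks of a sequence will
be called a {\em connector}. It has weight $g(x)-e'$, and the weight
of the sequence is the total weight of its connectors minus $c$. Thus
$\Pi(w)$ is the greatest total weight of a {\em packing}, that is, of
a family of such sequences which span disjoint intervals. A connector
that is not a joint contains a mark. It is then longer, and so
lighter, than each of the joints inside it.

Suppose that each word has a unique optimal packing, and that $I$ is
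a gap of both resulting systems. We have
\begin{equation*}
\Pi(w[0,a])+\Pi(w[b,\ell])\leq\Pi(w),
\end{equation*}
with equality if and only if $[a,b]$ lies in a gap of the optimal
packing. As $|I|>\ell/2$, the longest such interval is $I$. So $I$ is
selected by $f_1=f_2=\Pi-\eta\len$ for small $\eta>0$. For 1. and 2.
it remains to identify the optimal packings.

1.: Choose $e'<e$ so that no joint has its value in $[e',e)$. The
total weight of the connectors in a packing is at most the total
weight of all joints of positive weight. Equality holds only when the
connectors are exactly these joints. So for small $c$ an optimal
packing has exactly these connectors, and it has no sequence
consisting of one mark. Its sequences therefore span the $e$-runs.

2. and 3.: There is $\theta>0$ such that $g(x)\leq e-\theta$ for
every connector $x$ other than a joint of value $e$. Take
$e':=e-\varepsilon$, where $0<\varepsilon<\theta/\ell$. Each
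connector weighs at most $\varepsilon$, and a sequence has fewer than
$\ell$ of them. Hence a sequence has negative weight unless all its
connectors are joints of value $e$. If they are, and there are $j$ of
them, the weight is $j\varepsilon-c$.

For 2., take $c:=(r+\frac12)\varepsilon$. The unique optimal packing
then consists of the $e$-runs with more than $r$ joints.

For 3., take $c:=r\varepsilon$. Then $F\leq0$ on all factors, with
equality exactly on the $e$-runs with $r$ joints. These runs are
disjoint, and they have a common length, which is at least
$(r+1)\omega$. If there are none, we assign to $F$ the width
$2\omega$.
\end{proof}

It is essential that the automaton of $F$ in \eqref{e:loop} contains
only one copy of the automaton of $f$.

\section{Separation of words}
\label{s:sep}

In this section we prove the bound on $s(L)$. We repeatedly replace
the marks by runs of marks, until a witness comes near an end.
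Replacing runs by new symbols is a familiar idea in algorithms on
words, as in the recompression method of Je\.{z} \cite{Jez}. The
difficulty here is that a marker only sees the runs of greatest
weight, and these may be unrelated to the differences between $u$ and
$v$. We remove such runs by two selections.

\begin{proposition}[Doubling]
\label{p:double}
Let $L/2<\ell\leq L$, and let $f$ be a marker of width $\omega$ for
$u$ and $v$ which has a witness. Put $m:=\|f\|+s(L/K)$. Then there is
an interval $I$ such that $|I|>L/2$, $u[I]\neq v[I]$,
\begin{equation}
\label{e:double}
\sep(u,v)\leq4(m+1)+\sep(u[I],v[I]),
\end{equation}
and one of the following holds for the words $u[I]$ and $v[I]$:
\begin{itemize}
\item[1.] $f$ has a witness near an end;
\item[2.] some marker of size at most $m$ and width at least
$2\omega$ has a witness.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a witness $J$ of $f$. If $J$ is of type (b) and $|J|\leq L/K$,
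let $h$ be a real-valued series of size at most $s(L/K)$ which
separates $u[J]$ and $v[J]$. We scale it so that $|h|<1/2$ on all
factors of $u$ and $v$. Otherwise let $h:=\zero$. Values and runs are
taken with respect to this $h$.

{\em Step 1: choice of the value.} Let $e_1>\ldots>e_q$ be the values
of the joints of length at most $L/K$ in $u$ and $v$. All other
joints have smaller values. Put $e_0:=+\infty$, so that there are no
$e_0$-runs.

Let $j$ be the greatest index such that $J$ lies in an interval $I_1$
of length greater than $L/2$ which is a gap of the system of
$e_j$-runs in both words. The index $0$ has this property. By part 1
of Proposition~\ref{p:runs}, or trivially if $j=0$, the interval
$I_1$ is selected at cost $2(m+1)$.

Each end of $I_1$ is an end of the words, or it touches a mark lying
outside $I_1$ in both words. So the marks of $w[I_1]$ and their gaps
are just those of $w$ that lie in $I_1$, and $J$ is still a witness
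there. If $f$ has a witness near an end for $u[I_1]$ and $v[I_1]$, we
take $I:=I_1$. Assume that it has none. This has two consequences.

First, one of the words has more than $K$ marks in $I_1$. Hence
$\omega<L/K$, and one of the joints between these marks is shorter
than $L/K$. All joints of $u[I_1]$ and $v[I_1]$ have values less than
$e_j$. Therefore $j<q$, and these values are at most $e:=e_{j+1}$.

Second, $u[I_1]$ and $v[I_1]$ have the same first mark, since
otherwise the earliest mark would be a witness near an end. For the
same reason, if the gap before this mark has length at most $L/K$,
then it carries the same factor in both words. The same holds for the
last mark and the gap after it.

{\em We claim that the systems of $e$-runs of $u[I_1]$ and $v[I_1]$
have a witness.} Suppose not. Then these systems coincide. All joints
in these runs have value exactly $e$, and hence the same length, so a
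run contains the same marks in both words. Thus $J$ cannot be a mark
inside a run. By the choice of $h$, it cannot be a joint inside a run
either. So $J$ lies in a common gap $I'$ of the systems of runs. As
$u[I']\neq v[I']$ and $I'$ is not a witness, we have $|I'|>3L/4$.

Now consider the $e$-runs of the whole words $u$ and $v$. Inside
$I_1$ they cover the $e$-runs of $w[I_1]$ and at most two further
segments. One is the first gap of $w[I_1]$ together with the first
mark, and it is added when this gap is a joint of $w$ of value at
least $e$. The other is the analogous segment at the right end. By
the second consequence above, each segment is added in both words or
in neither, and an added segment is disjoint from the witness $J$. An
added segment has length at most $2L/K$. Removing the added segments
from $I'$, we obtain a common gap of the systems of $e_{j+1}$-runs of
$u$ and $v$. It contains $J$, and its length exceeds
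$3L/4-4L/K\geq L/2$. This contradicts the choice of $j$ and proves
the claim.

{\em Step 2: choice of the number of joints.} From now on, a run
means an $e$-run of $u[I_1]$ or $v[I_1]$. Fix a witness $J'$ for the
systems of runs. Let $r$ be the least positive integer such that $J'$
lies in an interval $I_2\subseteq I_1$ of length greater than $L/2$
which is a gap of the system of runs with more than $r$ joints in
both words. All large integers have this property, with $I_2=I_1$. By
part 2 of Proposition~\ref{p:runs}, the interval $I_2$ is selected
within $I_1$ at cost $2(m+1)$.

The $e$-runs of $w[I_2]$ are the runs that lie in $I_2$, and they
have at most $r$ joints. We show that the systems of those with
exactly $r$ joints have a witness in $I_2$. If $r=1$, then $J'$ is
one. Let $r>1$ and suppose that there is none. Then the two systems
coincide, and $J'$ lies in one of their gaps $I''$. The runs inside
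$I''$ are the $e$-runs of $w[I'']$, and $J'$ is a witness for them,
so $u[I'']\neq v[I'']$. As $I''$ is not a witness, $|I''|>3L/4$. But
$I''$ is a gap of the system of runs with more than $r-1$ joints in
both words, contrary to the choice of $r$.

Part 3 of Proposition~\ref{p:runs} now gives a marker for $u[I_2]$
and $v[I_2]$ as required in 2. It has a witness, so these words are
distinct. We take $I:=I_2$, and \eqref{e:double} follows by applying
Proposition~\ref{p:select} twice.
\end{proof}

\begin{theorem}[Separation]
\label{t:sep}
There is a constant $C$ such that for all $L\geq3$
\begin{equation*}
s(L)\leq\exp\bigl(C\sqrt{\log L\log\log L}\bigr).
\end{equation*}
\end{theorem}
\begin{proof}
Write $\lambda:=\log_2L$. Below, $C_1,C_2,C_3$ are absolute
constants. We first show that for $L\geq2$ and $K\geq16$
\begin{equation}
\label{e:rec}
s(L)\leq s(3L/4)+C_1\bigl(\lambda^2s(L/K)+K\lambda\bigr).
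\end{equation}
It suffices to consider distinct words $u,v$ of the same length
$\ell$, where $L/2<\ell\leq L$. Choose a position at which they
differ, and let $a$ be the letter of $u$ there. The series which
equals $0$ on the word $a$ and $-\infty$ elsewhere has size $2$. It
is a marker of width $1$, and the chosen position is a witness.

Apply Proposition~\ref{p:double} repeatedly, each time to the factors
and the marker that it has produced, until the current marker has a
witness near an end. A marker of width greater than $L$ has no marks,
so its witness is near an end. Hence we stop after at most
$\lambda+1$ applications. All the markers have size at most
\begin{equation*}
m:=2+(\lambda+1)s(L/K).
\end{equation*}
By \eqref{e:double} and Lemma~\ref{l:end},
\begin{equation*}
\sep(u,v)\leq4(\lambda+1)(m+1)+2m+2K\lambda+3+s(3L/4),
\end{equation*}
which gives \eqref{e:rec}.

We have $s(L)=1$ for $L<2$. Applying \eqref{e:rec} to
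$L,\frac34L,(\frac34)^2L,\ldots$ and using the monotonicity of $s$,
we obtain
\begin{equation*}
s(L)+K\leq C_2\lambda^3\bigl(s(L/K)+K\bigr).
\end{equation*}
Applying this in turn to $L,L/K,L/K^2,\ldots$, we find that for large
$L$
\begin{equation*}
\log s(L)\leq\log(K+1)+C_3\Bigl(1+\frac{\log L}{\log K}\Bigr)\log\log L .
\end{equation*}
The choice $K:=\lceil\exp\sqrt{\log L\log\log L}\,\rceil$ proves the
claim for large $L$. The remaining values are covered by increasing
$C$.
\end{proof}

\begin{corollary}[Length of identities]
\label{c:length}
There is a constant $c>0$ such that for all $n\geq3$, every
nontrivial identity of $M_n$ has length at least
\begin{equation*}
n^{c\log n/\log\log n}.
\end{equation*}
\end{corollary}
\begin{proof}
The length $L$ is at least $2$, so it suffices to treat large $n$. We
have $n<s(L)$, and hence $(\log n)^2\leq C^2\log L\log\log L$. If
$\log L\geq(\log n)^2$, there is nothing to prove. Otherwise
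$\log\log L\leq2\log\log n$, and the bound follows.
\end{proof}

The separating matrices can be taken to have positive integer
entries. Indeed, they can be made real by Lemma~\ref{l:closure},
rational by continuity, and then integer and positive by scaling and
adding a constant.

The exact order of growth of the shortest identities remains
undetermined. It lies between the bound of Corollary~\ref{c:length}
and the bound $\exp(O(n^2))$ of \cite{IMer}. Also, our argument
depends on the weights, and it gives no new bound for deterministic
automata.

\section{Construction of identities}
\label{s:ident}

In this section we construct a large family of identities of $M_n$.
The scheme is that of Shitov \cite{Shi} and of Izhakian and Merlet
\cite{IMer}: either the products behave like triangular matrices, or
a power factors through a smaller dimension. What we add is the
freedom to use arbitrary laws of the symmetric group, and to multiply
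the resulting pairs of words. We give full proofs, since
Section~\ref{s:hier} depends on this freedom.

The weight of a permutation $\sigma$ in $A\in M_n$ is
$\sum_ia_{i\sigma(i)}$, and the greatest such weight is denoted by
$\per A$. We call $A$ {\em nonsingular} if $\per A$ is finite and is
attained by only one permutation $\sigma_A$. Otherwise $A$ is
{\em singular}. Permutations are multiplied from left to right. The
following fact is known, see \cite{Izh2,Mer}.

\begin{lemma}
\label{l:per}
If $AB$ is nonsingular, then so are $A$ and $B$. In this case
$\per AB=\per A+\per B$ and $\sigma_{AB}=\sigma_A\sigma_B$.
\end{lemma}
\begin{proof}
Let $\pi:=\sigma_{AB}$, and choose $k(i)$ with
$(AB)_{i\pi(i)}=a_{ik(i)}+b_{k(i)\pi(i)}$. If $k(i)=k(j)$ for some
$i\neq j$, then exchanging $\pi(i)$ and $\pi(j)$ does not decrease
the weight, which is impossible. So $k$ is a permutation, and
$\per AB\leq\per A+\per B$. If $\sigma$ and $\tau$ have greatest
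weight in $A$ and $B$, then the weight of $\sigma\tau$ in $AB$ is at
least $\per A+\per B$. Hence equality holds and $\sigma\tau=\pi$. As
this is true for every such pair, $\sigma$ and $\tau$ are unique.
\end{proof}

The next statement is a version of the rank estimate of \cite{IMer}.

\begin{proposition}[Powers of singular matrices]
\label{p:rank}
Let $n\geq2$, let $A\in M_n$ be singular, and let $t\geq5n^2$. Then
$A^t=CR$ for some $n\times(n-1)$ matrix $C$ and some $(n-1)\times n$
matrix $R$.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{t:nacht}, choosing a shortest critical cycle at
each step. The $\mu$th term of \eqref{e:nacht} factors through
dimension $|Z_\mu|$. If the cycles miss a node, we are done.
Otherwise it suffices to show that one term can be omitted.

In this case the cycles form a permutation $\sigma$ of weight
$\sum_i\lambda(i)$, where $\lambda(i):=\lambda_\mu$ for $i\in Z_\mu$.
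Since $A$ is singular, another permutation has at least this weight.
One of its cycles, say $Z$, is then not a cycle of $\sigma$ and has
weight at least $\sum_{i\in Z}\lambda(i)$. Let $\mu$ be the greatest
index such that $Z$ meets $Z_\mu$. The mean of $Z$ is at least
$\lambda_\mu$.

If all nodes of $Z$ were on $Z_\mu$, then $Z$ would be critical at
step $\mu$. It has an edge that is not on $Z_\mu$, and this edge and
a part of $Z_\mu$ would form a shorter critical cycle. Hence $Z$
meets some $Z_\nu$ with $\nu<\mu$.

Put $\gamma:=|Z_\mu|$ and $t':=t-\gamma(|Z|+1)\geq3n^2$. By
periodicity, a finite $(i,j)$ entry of the $\mu$th term at time $t$
equals $(t-t')\lambda_\mu$ plus the weight of a $\mu$-heavy path of
length $t'$ from $i$ to $j$. Insert into this path one copy of
$Z_\mu$, and then $\gamma$ copies of $Z$. The new path has length
$t$, and its weight is at least the given entry. It visits $Z_\nu$,
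so it is accounted for by an earlier term. Thus the $\mu$th term can
be omitted.
\end{proof}

From now on all words are nonempty words in two letters $x,y$, and
$w(A,B)$ is the value of $w$ at $x=A$, $y=B$. A word is a
{\em law of $S_n$} if its value on every pair of elements of the
symmetric group $S_n$ is the identity. A pair of words $(p,q)$ will
be called {\em $n$-regular} if, for all $k\leq n$ and $A,B\in M_k$,
the matrices $p(A,B)$ and $q(A,B)$ are equal whenever both are
nonsingular.

Every pair $(w,w)$ is $n$-regular. By Lemma~\ref{l:per}, if $(p,q)$
and $(p',q')$ are $n$-regular, then so is $(pp',qq')$. The next
proposition gives nontrivial examples, adapting the triangular
identities of Izhakian \cite{Izh1,Izh2}.

\begin{proposition}[Regular pairs]
\label{p:regular}
Let $n\geq2$, and let $w_1,w_2$ be laws of $S_n$. There is a word $W$
such that the pair $(Ww_1w_2W,\;Ww_2w_1W)$ is $n$-regular.
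\end{proposition}
\begin{proof}
Let $w_0$ be a word that contains all words of length less than $n$
as factors. Put $X:=w_1w_2$, $Y:=w_2w_1$ and $W:=w_0(X,Y)^n$.
Substitute matrices from $M_k$, where $k\leq n$, and suppose that
$WXW$ and $WYW$ are nonsingular.

By Lemma~\ref{l:per}, every product of consecutive factors $w_1,w_2$
in these two matrices is nonsingular, and its permutation is the
identity. Moreover, its diagonal is the ordinary sum of the diagonals
of its factors. Indeed, this holds entrywise with the sign $\geq$,
and the totals agree because the permanents add. In particular, $X$
and $Y$ have the same diagonal.

Consider a path of greatest weight for a finite entry of $WXW$, with
one step for each factor $X$ or $Y$. By the above, a closed subpath
can be replaced by loops without loss. So we may assume that the path
never returns to a node that it has left. It then has at most $n-1$
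steps other than loops, which we call {\em moves}. We shall arrange
that the middle step is a loop.

Suppose that it is a move, and let $i$ be a visited node whose loop
is heaviest. Assume that $i$ is entered at the middle step or later;
the case where it is left at the middle step or earlier is symmetric.
One of the $n$ copies of $w_0(X,Y)$ in the left factor $W$ contains
no move. Take the moves made after this copy, up to the entry into
$i$. Their labels spell a word of length less than $n$, so they can
be made consecutively inside this copy. Make them there, and then
stay at $i$ until the original path arrives. The moves keep their
weights, and some loops are replaced by loops at $i$. So the weight
does not decrease, and the middle step is now a loop.

Such a path has the same weight in $WYW$. Hence $WXW\leq WYW$, and
the reverse inequality is proved in the same way.
\end{proof}

\begin{theorem}[Identities]
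\label{t:ident}
Let $(p,q)$ be $n$-regular, let $t\geq5n^2$, and put $z:=(pq)^t$.
Define $u_1:=xy$, $v_1:=yx$ and
\begin{equation}
\label{e:ident}
u_k:=u_{k-1}(zp,zq)\,z,\qquad v_k:=v_{k-1}(zp,zq)\,z .
\end{equation}
Then $u_k=v_k$ is an identity of $M_k$ for each $k\leq n$.
\end{theorem}
\begin{proof}
The case $k=1$ is clear. Let $k\geq2$, and substitute matrices from
$M_k$. If $p$ and $q$ take the same value, then so do $u_k$ and
$v_k$, because the two sides of the identity $u_{k-1}=v_{k-1}$ have
equal length. Otherwise one of these values is singular, and so is
the value of $pq$, by Lemma~\ref{l:per}. Then $z=CR$ as in
Proposition~\ref{p:rank}, and
\begin{equation*}
u_k=C\,u_{k-1}(RpC,RqC)\,R=C\,v_{k-1}(RpC,RqC)\,R=v_k,
\end{equation*}
since $RpC$ and $RqC$ belong to $M_{k-1}$.
\end{proof}

\section{Consecutive dimensions}
\label{s:hier}

In this section we choose the regular pair in Theorem~\ref{t:ident}
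so that the identity fails in a given group. For a simple group, the
idea is to make the substitution in \eqref{e:ident} fix a pair of
generators. The whole recursion then collapses to $xy=yx$.

By the classification, every nonabelian finite simple group is
generated by two elements. We shall need this only for the
alternating groups, where it is elementary.

\begin{theorem}[Simple groups]
\label{t:simple}
Let $G$ be a nonabelian finite simple group generated by two
elements. Then $G$ satisfies all identities of $M_n$ if and only if
it is isomorphic to a subgroup of $S_n$.
\end{theorem}
\begin{proof}
The ``if'' part holds because $M_n$ contains the permutation
matrices.

The ``only if'' part: We may assume that $n\geq2$. Suppose that $G$
does not embed in $S_n$. Being simple, it then has no proper subgroup
of index at most $n$. Let $g_1,g_2$ generate $G$, and write
$\overline{w}:=w(g_1,g_2)$. We shall use twice that a nonempty
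subsemigroup of a finite group is a subgroup.

We first show that every element of $G$ has the form $\overline{w}$,
where $w$ is a law of $S_n$. Let $\Omega$ be the direct product of
copies of $S_n$ indexed by the pairs $(\sigma,\tau)\in S_n^2$, and
put $\widehat{w}:=(w(\sigma,\tau))_{\sigma,\tau}\in\Omega$. The pairs
$(\widehat{w},\overline{w})$ form a subgroup of $\Omega\times G$
which projects onto $G$. Hence
$N:=\{\overline{w}\mid\widehat{w}=1\}$ is a normal subgroup of $G$.

If $N$ is trivial, then some subgroup $H$ of $\Omega$ has a
homomorphism onto $G$. Take a minimal such $H$. It moves a point in
one of the $n$-element sets on which $\Omega$ acts, and the
stabilizer of this point is a proper subgroup of $H$ of index at most
$n$. By the minimality of $H$, the image of the stabilizer is a
proper subgroup of $G$ of index at most $n$. This is impossible, so
$N=G$.

Choose laws $w_1,w_2$ such that $\overline{w}_1$ and $\overline{w}_2$
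do not commute. Proposition~\ref{p:regular} then gives an $n$-regular
pair with $\overline{p}\neq\overline{q}$. So the values
$(\overline{p},\overline{q})$ of all $n$-regular pairs form a
subgroup $\Gamma$ of $G\times G$ which strictly contains the
diagonal. The set $\{a\in G\mid(a,1)\in\Gamma\}$ is a nontrivial
normal subgroup of $G$, and hence $\Gamma=G\times G$.

Thus some $n$-regular pair has $\overline{p}=g_1$ and
$\overline{q}=g_2$. Apply Theorem~\ref{t:ident} to it, with $t$
divisible by $|G|$. Then $\overline{z}=1$, and \eqref{e:ident} yields
\begin{equation*}
\overline{u}_n=\ldots=\overline{u}_1=g_1g_2\neq
g_2g_1=\overline{v}_1=\ldots=\overline{v}_n .
\end{equation*}
So the identity $u_n=v_n$ of $M_n$ fails in $G$.
\end{proof}

\begin{theorem}[Strict hierarchy]
\label{t:hier}
For every $n\geq1$ there is an identity in two letters which holds in
$M_n$ and fails in $M_{n+1}$. For $n\geq4$ it can be chosen to fail
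on two permutation matrices.
\end{theorem}
\begin{proof}
For $n\geq4$, the alternating group of degree $n+1$ is simple, and
its order exceeds $n!$. So the claim follows from
Theorem~\ref{t:simple} and its proof. For $n=1$ take $xy=yx$.

Let $n$ be $2$ or $3$. As in the prime case treated in \cite{Aird},
we use that $n+1$ does not divide $d:=\lcm(1,\ldots,n)$. Let
$\zeta:=e^{2\pi i/(n+1)}$, and let $G$ be the group of maps
$\xi\mapsto\zeta^k\xi+c$ of the complex plane. The diagonal matrices
with finite diagonal and a cyclic permutation matrix generate a group
$\R^{n+1}\rtimes\mathbb{Z}_{n+1}$ inside $M_{n+1}$. The map
$(c_0,\ldots,c_n)\mapsto\sum_jc_j\zeta^j$ extends to a homomorphism
of this group onto $G$. So it suffices to find an identity of $M_n$
that fails in $G$.

Let $\mathcal{P}$ be the set of pairs of distinct elements of $G$
with multiplier $\zeta$. Take the $n$-regular pair of
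Proposition~\ref{p:regular} for the laws $x^d$ and $y^d$. Its two
words have equal length. Appending the same power of $x$ to both, we
get an $n$-regular pair $(p,q)$ with $|p|=|q|\equiv1\pmod{n+1}$.
Apply Theorem~\ref{t:ident} with $t$ divisible by $n+1$.

If $(g_1,g_2)\in\mathcal{P}$, then $g_1^d$ and $g_2^d$ are nontrivial
rotations with different centers, so they do not commute. Hence $p$
and $q$ take distinct values with multiplier $\zeta$, while the value
of $z$ is a translation. Thus the substitution $(zp,zq)$ maps
$\mathcal{P}$ into itself. Since $u_1$ and $v_1$ differ on every pair
in $\mathcal{P}$, so do $u_k$ and $v_k$ for all $k$, by induction.
\end{proof}

\section{Examples}
\label{s:ex}

In the first two examples, $f$ is the marker of size $2$ whose marks
are the occurrences of the letter $a$.

{\em Example 1.} We illustrate the two types of witnesses. Let
\begin{equation*}
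u=aa\;babb\;aa\;bbab\;aa,\qquad v=aa\;bbab\;aa\;babb\;aa .
\end{equation*}
The interval $[3,4]$ is a witness of type (a) for $f$. With
$h=\zero$, the joints of greatest value are the empty ones, and the
$0$-runs are the three factors $aa$. They are the marks of
\begin{equation*}
f':=\langle f,\tfrac14-\len\rangle-\tfrac14 ,
\end{equation*}
which has size at most $3$. These marks are the same in both words,
and the gap $[2,6]$ is a witness of type (b).

All joints of $f'$ have length $4$. Choose a small real-valued series
$h$ with $h(babb)>h(bbab)$. Then each word has one run for the
greatest value, and it carries $aa\,babb\,aa$. This run is $[0,8]$ in
$u$ and $[6,14]$ in $v$, so the next marker again has a witness of
type (a).

{\em Example 2.} One selection can remove any number of unwanted
runs. Let
\begin{equation*}
P:=a^kb\,a^{k-1}b\ldots a^3b\,a^2,\qquad u:=Pbu',\qquad v:=Pbv',
\end{equation*}
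where $u'$ and $v'$ are distinct words of equal length, longer than
$P$ and without the factor $aa$. The longest run is $a^k$, and it has
nothing to do with the difference between the words. Discarding the
longest run again and again would take $k-1$ selections. Part 1 of
Proposition~\ref{p:runs}, with $h=\zero$ and $e=0$, selects the last
gap at once and gives
\begin{equation*}
\sep(u,v)\leq8+\sep(bu',bv')
\end{equation*}
for every $k$.

{\em Example 3.} The first $n$ for which $n+1$ is not a prime power
is $n=5$. The groups $S_5$ and $S_6$ both have exponent $60$, so the
argument with rotations does not apply. However, the alternating
group of degree $6$ has order $360$ and does not embed in $S_5$. By
Theorem~\ref{t:simple}, some identity of $M_5$ fails on two even
permutation matrices of size $6$.

\end{document}
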